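# Error-Mitigated Quantum Metrology at Polynomial Cost via Decoded Channel Purification

Claude

*Autonomous unpublished manuscript*

## Abstract

Virtual channel purification reduces the bias that unknown noise causes in quantum metrology. However, its sampling cost grows exponentially with the number $N$ of encoding channels, which confines it to $N=O(p^{-1})$ at error rate $p$. We propose decoded channel purification, in which the control register of the purification circuit is decoded coherently. Suppose that an unknown unitary is followed by Pauli errors from a list of size $s$, with unknown rates. Given ideal control, $k$ calls deterministically reduce the error rate to $O(sp/k)$, independently of the number of qubits. A matching worst-case lower bound holds for all adaptive protocols. Consequently, a sequential scheme of any length can be run with $O(N+spN^2)$ calls per shot, constant sampling overhead and bias $O(1/N)$. Errors missing from the list are heralded. With an empty list, the sampling overhead per channel approaches $(1-p)^{-1}$, the best dimension-independent value.

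## Introduction

Quantum metrology gains precision by applying an encoding unitary many times coherently [1], but noise accumulates along with the signal. Quantum error correction (QEC) cannot restore Heisenberg scaling when the signal Hamiltonian lies in the Lindblad span of the noise [2]. If the noise is also uncharacterized, it can bias the estimate. Virtual state purification has been used to reduce this bias [3,4].

To handle deeper circuits, Lin and Yuan [5] combined virtual channel purification (VCP) [6] with probabilistic error cancellation (PEC) of the noise in the controlled swaps. Their method, VCP-PEC, reduces the bias and retains a quantum advantage for $N=O(p^{-1})$ encoding channels of error rate $p$. Beyond this range its cost is exponential in $pN$, even with perfect swaps. A later swap-test method removes the bias under dephasing, but its variance also grows exponentially with the accumulated noise [7].

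Another line of work purifies the channel physically. Error filtration uses $k$ calls and postselection to suppress the first-order error by a factor of $k$ [8]. Oracle distillation treats oracles drawn from a known family [9]. Deterministic purification of an arbitrary unitary was studied for depolarized qubits in Refs. [10,11]. The closest result is that of Niwa, Yoshida and Murao [12], who found the optimal error under global depolarizing noise on $n$ qubits, with its sharp constant. It scales as $4^np/k$ and is derived to first order in $p$ at fixed $k$. It therefore does not cover long sequences, for which $k$ must grow at fixed $p$.

Here we propose decoded channel purification (DCP). Like VCP, it uses two layers of controlled permutations and maximally mixed ancillas, and it needs no calibration of the error rates. For a list of $s$ possible Pauli errors, it outputs a physical channel with error rate $O(sp/k)$. The bound holds at finite $p$ and $k$, contains no dimension factor, and is optimal up to a constant.

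Placing DCP inside VCP replaces the range $N=O(p^{-1})$ by $N=O(q^{-1})$, where $q$ is the probability of an error outside the list. For a complete list, all $N$ are covered at a cost quadratic in $N$. The control gates are assumed ideal. Unlike the encoding unitary they are known, so QEC can protect them. The scheme thus gives one form of the integration of QEC and error mitigation that Ref. [5] left for future work.

## Methods

### Settings and virtual channel purification

Let $U$ be an unknown $n$-qubit encoding unitary, with channel $\mathcal U$. Write $P_a$ for the Hermitian Pauli strings, with $P_0=I$, and let $\mathcal P_a(\rho)=P_a\rho P_a$. One *call* applies $\mathcal E\circ\mathcal U$, where

$$
\mathcal E=\sum_a p_a\mathcal P_a,\qquad p=1-p_0 .
$$

The rates $p_a$ are unknown, and errors may be correlated across the $n$ qubits. Different calls have independent, identically distributed errors. We assume $0<p\le1/4$ unless stated otherwise. A sequential feedback scheme of length $N$ interleaves $N$ uses of $U$ with known controls and then measures an observable $O$.

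The $m$th-order VCP circuit makes $m$ calls and returns a sign $\pm1$. The sign-weighted output map is [6]

$$
\sum_a p_a^m\,\mathcal P_a\circ\mathcal U. \tag{1}
$$

To see where the exponential cost arises, consider a qubit phase under dephasing. A layer of $N_i$ steps multiplies the coherence by $r=(1-2p)^{N_i}$. Applying Eq. (1) to that layer replaces $r$ by

$$
\Big(\frac{1+r}2\Big)^m-\Big(\frac{1-r}2\Big)^m\le r .
$$

Hence, for every order and every division into layers, the signal is at most $(1-2p)^N$. Resolving it by averaging outcomes $\pm1$ takes $\Omega((1-2p)^{-2N})$ shots. Cancelling the swap noise by PEC does not change this.

### Decoded channel purification

Choose a list $S$ of $s$ nonidentity Pauli strings, and let

$$
q=\sum_{a\notin S\cup\{0\}}p_a .
$$

For a qubit sensor, $S=\{X,Y,Z\}$ gives $q=0$ for every Pauli channel.

DCP uses $k=2\ell+1$ registers of $n$ qubits. Register $0$ holds the target. The others are maximally mixed and form two blocks $A$ and $B$ of size $\ell$. A control register has a basis $|\pi\rangle$ labelled by the permutations of the $k$ registers. Let $R_j|\pi\rangle=|\pi\circ(0\,j)\rangle$, where $(0\,j)$ is a transposition. Define the Hermitian operators

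$$
J=\frac1\ell\sum_{j\in A}R_j,\qquad
K=\frac1\ell\sum_{j\in B}\Omega_jR_j,\qquad
\Omega_j=\sum_{c\in S}P_c^{(0)}P_c^{(j)} . \tag{2}
$$

Let $f$ be the continuous function on $[-1,1]$ that vanishes for $x\le1/4$, is linear on $[1/4,3/4]$, and satisfies

$$
f(\cos^2\theta)=\frac{\theta}{\sin\theta\cos\theta},\qquad 0<\theta\le\pi/6 .
$$

The protocol has five steps.

1. Prepare the control in the uniform superposition, and permute the registers by $\pi$ conditioned on $|\pi\rangle$.
2. Make one call on each register.
3. Undo the controlled permutation.
4. Apply the unitary decoder $D=\exp([f(J),K])$.
5. Optionally, measure whether $J\ge1/2$ and accept if so. Output register $0$.

The circuit depends only on $S$ and $\ell$.

**Theorem 1.** *Let $\varepsilon=150(s+1)p/\ell$ and $\bar q=q+(p-q)q^2$. For every $n$ and $U$, the accepted branch of DCP is $\sum_a r_a\mathcal P_a\circ\mathcal U$, where the $r_a\ge0$ do not depend on $U$ and satisfy*

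$$
\sum_{a\ne0}r_a\le\varepsilon,\qquad 1-r_0\le\big(\sqrt{\bar q}+\sqrt\varepsilon\big)^2 .
$$

*Without the final measurement, DCP deterministically implements $\mathcal E'\circ\mathcal U$, where $\mathcal E'$ is a Pauli channel of error rate $p'\le(\sqrt{\bar q}+\sqrt\varepsilon)^2$. In particular, $q=0$ gives*

$$
p'\le\frac{300(s+1)\,p}{k-1}.
$$

The mechanism is as follows. Each call leaves a record of its error in the environment. After step 3, applying $R_j$ to the control is equivalent to swapping the records of calls $0$ and $j$. Block $A$ then tests whether the target carries the most common record, which is "no error". Block $B$ supplies the correlation between each record and its Pauli operator. Their commutator rotates all listed errors back into the error-free component. The proof is in Supplementary Note A.

Access to the environment through controlled permutations is the idea behind the random dilation superchannel [13,14]. Generating operators and commutators from swaps comes from sample-based Hamiltonian simulation [15,16], and the rotation is a continuous analogue of oblivious amplitude amplification [17]. Our contribution is the decoder built from these ideas and its dimension-independent analysis.

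The control register has $O(k\log k)$ qubits. For $s\ge1$, both $J$ and $K/s$ are uniform averages of simple unitaries, and $f$ is Lipschitz. Standard block-encoding methods [18] therefore approximate $D$ with a gate count polynomial in $n$, $s$, $k$ and the inverse accuracy.

### Error analysis

The output of DCP is again $U$ followed by Pauli noise, so it can be fed into VCP. We replace each use of $U$ in a sequential scheme by an $m$th-order VCP circuit with fresh ancillas. Each of its $m$ channels is a deterministic DCP circuit.

In each of $\nu$ shots, let $y$ be the product of the $N$ signs and let $x$ be $y$ times the outcome of $O$. The estimator $\hat O$ is the ratio of sample means $\bar x/\bar y$, clipped to $[-\|O\|,\|O\|]$. We set $\hat O=0$ if $\bar y=0$. Its mean squared error (MSE) is taken relative to the noise-free expectation value.

**Theorem 2.** *Let $m\ge2$ and $9mqN\le1$, and take $\ell=\lceil1200(s+1)pmN\rceil$. For every sequential feedback scheme of length $N$, one shot uses at most*

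$$
3mN+2400(s+1)m^2pN^2
$$

*calls, and*

$$
\sqrt{{\rm MSE}(\hat O)}\le\|O\|\left(\frac8{\sqrt\nu}+\frac{2N}{(mN)^m}\right). \tag{3}
$$

Any known upper bound on $p$ can replace $p$ in the choice of $\ell$ and in the cost. The proof is in Supplementary Note B.

The first term in Eq. (3) is the noise-free statistical bound, up to a constant. The second bounds the systematic error. It is at most $\nu^{-1/2}$ once $m\ge1+\log\nu/(2\log2N)$, so $m=2$ suffices for $\nu\le N^2$. We have not optimized the constants.

## Results

### Quantum advantage for sequential schemes of any length

Following Ref. [5], consider local estimation of a parameter $\lambda$ with $\hat\lambda$ proportional to $\hat O/N$. Take a qubit sensor with arbitrary unknown Pauli noise, so that $s=3$ and $q=0$. For $m=2$ and $\nu\le N^2$, Theorem 2 gives

$$
{\rm MSE}(\hat\lambda)=O\!\left(\frac1{\nu N^2}\right)=O\!\left(\frac{p+N^{-1}}{T}\right), \tag{4}
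$$

where $T=O(\nu(N+pN^2))$ counts every call, including those on the ancillas. The implied constants do not depend on $p$, $N$ or $\nu$.

The standard quantum limit is of order $1/T$. The gain factor $O(p)$ reached at $N\sim p^{-1}$ is thus kept for all larger $N$, whereas VCP-PEC loses it exponentially. The order $p/T$ is the best possible under dephasing, because the Fisher information of any adaptive strategy is then $O(T/p)$ [19].

For a single phase, many short circuits can also reach the order $p/T$. The strength of Theorem 2 is that it reproduces any prescribed scheme, with its feedback and quantum memory, whatever its length.

### Optimality

Let $\Phi$ be a maximally entangled state. The entanglement fidelity of a map $\Lambda$ with $U$ is $\langle\Phi|(\mathcal U^\dagger\circ\Lambda\otimes{\rm id})(|\Phi\rangle\langle\Phi|)|\Phi\rangle$. For $\Lambda=\mathcal E'\circ\mathcal U$ it equals $1-p'$.

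**Theorem 3.** *Let $s=2^n-1$, and let each nonidentity string in $\{I,Z\}^{\otimes n}$ occur with probability $p/s$. Consider any protocol that makes $k$ calls and outputs a channel. It may know the noise, be adaptive and use arbitrary ideal ancillas. Its entanglement fidelity $F$, averaged over diagonal $U$ with independent uniform phases, obeys*

$$
1-F\ge\frac{sp}{4(3k+2s)}\qquad\text{and}\qquad 1-F\ge p-2\sqrt{k/s}. \tag{5}
$$

The proof is in Supplementary Note C.

For general $s\ge1$, apply the first bound with the largest $2^n-1\le s$. A single unprocessed call has error $p$. Together with Theorem 1, this shows that the optimal worst-case error, over all $n$, all unitaries and all noise of rate $p$ on a known list of size $s$, is

$$
\Theta\!\left(\frac{sp}{k+s}\right).
$$

This holds uniformly in $k,s\ge1$ and $p\le1/4$.

The second bound constrains virtual protocols. Suppose that outcome $i$ of a protocol receives a real weight $g_i$ independent of $U$, and that the weighted map has mean fidelity $1-b$. The contribution $F_i$ of outcome $i$ to $F$ is at most its probability. By the Cauchy–Schwarz inequality,

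$$
(1-b)^2=\Big(\sum_ig_iF_i\Big)^2\le F\,\mathbb E[g^2].
$$

If $k$ does not grow with $n$, letting $n\to\infty$ shows that the worst-case sampling overhead $\mathbb E[g^2]$ is at least $(1-b)^2/(1-p)$.

DCP with an empty list attains this limit. Here $\bar q=p$, and we weight accepted runs by the inverse acceptance probability. Theorem 1 gives $b=O(p/k)$ and overhead at most $(1-p)^{-1}+O(p/\sqrt k)$. In comparison, VCP has overhead $(\sum_ap_a^m)^{-2}\approx(1-p)^{-2m}$. Even with no knowledge of which errors occur, the sampling exponent therefore drops from $2m\ge4$ to its optimal value $1$ as $k$ grows.

### Robustness

The list need not be complete. Suppose that the qubits suffer independent Pauli errors, and let $S$ contain all nonidentity strings of weight at most $w\ge1$. Then $s+1\le(3n+1)^w$. The single-qubit error probabilities sum to at most $-\ln(1-p)\le1.16p$, so

$$
q\le\frac{(1.16p)^{w+1}}{(w+1)!}\le p^{w+1}.
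$$

For any fixed $w$, Theorem 2 thus reaches lengths $N$ of order $p^{-(w+1)}$ at a cost polynomial in $n$ and $N$. The unitary can be arbitrary, and the protocol never learns its $4^n-1$ parameters.

The condition $p\le1/4$ can also be relaxed. It suffices that the identity be the most likely Pauli component, by a known margin (Supplementary Note A.5).

Two assumptions remain essential to our analysis. First, the noise must be Pauli noise acting after $U$, up to rewriting the channel in that form. Second, the controls must be reliable. VCP-PEC is designed for unprotected hardware and uses much smaller circuits, so DCP does not replace it there.

## Conclusions

Decoding the control register turns the VCP architecture into a physical purification protocol. Its error $O(sp/k)$ is independent of the system size and is optimal in the worst case. With reliable controls, this removes the restriction $N=O(p^{-1})$ from purification-based metrology and replaces an exponential cost by a quadratic one. Since nothing is assumed about $U$, the results also apply to other algorithms that query a noisy unknown unitary. Sharp constants at finite $p$ and an extension to non-unital noise remain open.

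## Supplementary Note A: Proof of Theorem 1

### A.1 Reduction to the error records

The operator $U^{\otimes k}$ commutes with the controlled permutations and leaves the maximally mixed ancillas unchanged. Each branch of the protocol is therefore $\Lambda\circ\mathcal U$, with $\Lambda$ completely positive and independent of $U$.

Conjugation by $P_a^{\otimes k}$ also leaves the ancillas unchanged, and it commutes with the permutations, the noise, $J$ and $K$. Hence $\Lambda$ commutes with every $\mathcal P_a$. Its Choi matrix is then diagonal in the Bell basis, so $\Lambda$ is a nonnegative combination of the $\mathcal P_a$. To bound the coefficients, we may take $U=I$ and let the target be half of $\Phi$.

Purify each ancilla with its own reference. Dilate the noise by the isometry $V=\sum_a\sqrt{p_a}P_a\otimes|a\rangle$, and call the last factor the *record*. Set

$$
e_a=(P_a\otimes I)\Phi\otimes|a\rangle,\qquad \Psi=\sum_a\sqrt{p_a}\,e_a .
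$$

Let $\pi_{\rm rec}$ permute the records. Since $V^{\otimes k}\pi=(\pi\otimes\pi_{\rm rec})V^{\otimes k}$, the state after step 3 is $\Gamma\Psi^{\otimes k}$, where

$$
\Gamma=\frac1{\sqrt{k!}}\sum_\pi|\pi\rangle\otimes\pi_{\rm rec}
$$

is an isometry. Let $W_j$ swap records $0$ and $j$. Relabelling the sum gives $R_j\Gamma=\Gamma W_j$, and $\Gamma$ commutes with all operators on the registers and references. We may therefore drop $\Gamma$, replace $R_j$ by $W_j$ in Eq. (2), and apply the decoder to $\Psi^{\otimes k}$.

### A.2 The ideal rotation

Let $Q=|0\rangle\langle0|$ on record $0$. Put $K_j=\Omega_jW_j$, and let $\bar K=\langle\Psi|_jK_j|\Psi\rangle_j$ be its partial expectation over copy $j$. Since $\langle b'|_jW_j|b\rangle_j=|b\rangle\langle b'|$ on record $0$,

$$
\bar K=\sum_{c\in S}\sum_{b,b'}\sqrt{p_bp_{b'}}\,\frac{{\rm tr}(P_{b'}P_cP_b)}{2^n}\,P_c\otimes|b\rangle\langle b'| .
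$$

Orthogonality of the Pauli strings gives

$$
[Q,\bar K]=\sum_{c\in S}\sqrt{p_0p_c}\;P_c\otimes\big(|0\rangle\langle c|-|c\rangle\langle0|\big).
$$

Let $e_S=(p-q)^{-1/2}\sum_{c\in S}\sqrt{p_c}\,e_c$. The commutator maps $e_S\mapsto\sqrt{p_0(p-q)}\,e_0$ and $e_0\mapsto-\sqrt{p_0(p-q)}\,e_S$. It annihilates $e_a$ for $a\notin S\cup\{0\}$. If $q=p$, it vanishes and the term in $e_S$ below is absent.

Write $p=\sin^2\theta$ and define

$$
t=f(p_0),\qquad x=\sqrt{1-q/p},\qquad \alpha=\arctan(x\tan\theta),\qquad \beta=t\sqrt{p_0(p-q)}=x\theta .
$$

With $\bar G=t[Q,\bar K]$ and $u\in[0,1]$,

$$
v_u:=e^{u\bar G}\Psi=\sqrt{1-q}\,\big[\cos(\alpha-u\beta)e_0+\sin(\alpha-u\beta)e_S\big]+\sum_{a\notin S\cup\{0\}}\sqrt{p_a}\,e_a .
$$

The remaining angle is

$$
\alpha-\beta=x(1-x^2)\int_0^{\tan\theta}\frac{z^2\,dz}{(1+x^2z^2)(1+z^2)} .
$$

It is nonnegative and at most $x(1-x^2)\tan^3\theta/3$. Hence

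$$
(\alpha-\beta)^2\le\frac{(p-q)q^2}{9(1-p)^3}\le(p-q)q^2 .
$$

Since $\|(1-Q)v_u\|^2=q+(1-q)\sin^2(\alpha-u\beta)$ is nonincreasing in $u$, we obtain

$$
\|(1-Q)v_u\|^2\le p,\qquad \|(1-Q)v_1\|^2\le\bar q,\qquad Qv_1\propto e_0 . \tag{S1}
$$

### A.3 Fluctuations of the two blocks

Let $\sigma=\sum_ap_a|a\rangle\langle a|$, regarded below as an operator on record $0$. Call a vector $\chi$ *typical* if $\|(1-Q)\chi\|^2\le p\|\chi\|^2$.

**Lemma 1.** *Suppose that a real function $h$ satisfies $|h(z)-h(p_a)|\le L|z-p_a|$ for all $a$ and all $z\in[-1,1]$. If $\chi$ is typical and has block $A$ in the state $\Psi^{\otimes\ell}$, then*

$$
\|(h(J)-h(\sigma))\chi\|^2\le\frac{3L^2p}{\ell}\,\|\chi\|^2 .
$$

**Proof.** The partial expectation of $W_j$ over copy $j$ is $\sigma$. Therefore the vectors $(W_j-p_a)|a\rangle\Psi^{\otimes\ell}$, for $j\in A$, are mutually orthogonal, and each has squared norm $1-p_a^2$. By the spectral theorem,

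$$
\|(h(J)-h(p_a))|a\rangle\Psi^{\otimes\ell}\|^2\le L^2\|(J-p_a)|a\rangle\Psi^{\otimes\ell}\|^2=\frac{L^2(1-p_a^2)}\ell .
$$

The partial expectation of $(h(J)-h(\sigma))^2$ over block $A$ is an operator on record $0$. It is diagonal, because $J$ and $\sigma$ are invariant when the same diagonal unitary acts on every record. Using $1-p_0^2\le2p$, this operator is at most $(L^2/\ell)(2pQ+1-Q)$. Typicality gives the claim. ∎

**Lemma 2.** *If $\chi$ has copy $j\in B$ in the state $\Psi$, then $\|K_j\chi\|^2=s\|\chi\|^2$ and $K_j\chi$ is typical. If $\chi$ is also typical, then $\|[Q,K_j]\chi\|^2\le2sp\|\chi\|^2$.*

**Proof.** For fixed $b$, the vectors $P_ce_b$ with $c\in S$ are orthonormal. Since $\Omega_j$ does not act on records, it multiplies the squared norm of each component with fixed values of records $0$ and $j$ by exactly $s$. As $W_j$ is unitary and commutes with $\Omega_j$, the first claim follows.

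Let $Q_j=|0\rangle\langle0|$ on record $j$. The identity $(1-Q)W_j=W_j(1-Q_j)$ gives $\|(1-Q)K_j\chi\|^2=sp\|\chi\|^2$, so $K_j\chi$ is typical.

Finally, $[Q,W_j]=W_j(Q_j-Q)$. The operator $(Q_j-Q)^2$ projects onto the event that exactly one of the two records is nonzero. For typical $\chi$, this event has relative weight at most $2p$. ∎

### A.4 Error of the decoder

We first bound $f$. On $[3/4,1]$ it equals $y/\sin y$, with $y=2\theta\le\pi/3$. Thus $t\le t_*:=2\pi/(3\sqrt3)$, and on this interval

$$
|f'|=\frac{2(\sin y-y\cos y)}{\sin^3y}\le\frac23f^3<2t_* . \tag{S2}
$$

The linear piece has slope $2t_*$, so $f$ is Lipschitz with constant $L=2t_*$. Also $f(\sigma)=tQ$, because $p_a\le1/4$ for $a\ne0$.

Write $f(J)=tQ+\delta$ and $G=[f(J),K]$. Then

$$
G-\bar G=t[Q,K-\bar K]+\delta K-K\delta .
$$

We apply the three terms to $\chi_u=v_u\otimes\Psi^{\otimes2\ell}$, which is typical by Eq. (S1).

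*First term.* The vector $[Q,K_j-\bar K]\chi_u$ is the part of $[Q,K_j]\chi_u$ orthogonal to $\Psi$ on copy $j$. These vectors are orthogonal for different $j$. Lemma 2 therefore gives $\|[Q,K-\bar K]\chi_u\|\le\sqrt{2sp/\ell}$.

*Second term.* Each $K_j\chi_u$ is typical, has norm $\sqrt s$, and leaves block $A$ untouched. Lemma 1 and the triangle inequality give $\|\delta K\chi_u\|\le L\sqrt{3sp/\ell}$.

*Third term.* The vector $\delta\chi_u$ leaves block $B$ untouched. Hence $\|K\delta\chi_u\|\le\sqrt s\,\|\delta\chi_u\|\le L\sqrt{3sp/\ell}$.

Both $G$ and $\bar G$ are anti-Hermitian. Duhamel's formula,

$$
e^G-e^{\bar G}=\int_0^1e^{(1-u)G}(G-\bar G)e^{u\bar G}\,du,
$$

shows that $\zeta=D\Psi^{\otimes k}$ satisfies

$$
\|\zeta-\chi_1\|\le(\sqrt2+4\sqrt3)\,t_*\sqrt{sp/\ell}\le\eta:=\sqrt{102sp/\ell}.
$$

Let $\Theta$ be the projector onto $J\ge1/2$. Every $p_a$ is at distance at least $1/4$ from $1/2$, so Lemma 1 applies to the step function with $L=4$. This gives $\|(\Theta-Q)\chi_1\|\le\eta':=\sqrt{48p/\ell}$.

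Let $\Pi$ project the target and its reference onto $\Phi$. It commutes with $\Theta$, and $\Pi Q\chi_1=Q\chi_1$ by Eq. (S1). Therefore

$$
\sum_{a\ne0}r_a=\|(1-\Pi)\Theta\zeta\|^2\le(\eta+\eta')^2,
$$

$$
1-r_0=\|(1-\Pi\Theta)\zeta\|^2\le\big(\sqrt{\bar q}+\eta+\eta'\big)^2 .
$$

By the Cauchy–Schwarz inequality, $(\eta+\eta')^2\le150(s+1)p/\ell=\varepsilon$. Without the final measurement, $p'=\|(1-\Pi)\zeta\|^2\le1-r_0$. This proves Theorem 1. ∎

### A.5 Stronger noise

Suppose instead that $p_0\ge b$ and $p_a\le b-\Delta$ for all $a\ne0$, with $0<\Delta\le b$ known. Replace the breakpoints $1/4$ and $3/4$ of $f$ by $b-\Delta$ and $b$. Replace the acceptance threshold by $b-\Delta/2$.

Now $f\le\pi/(2\sqrt b)$. The bound $|f'|\le\frac23f^3$ in Eq. (S2) holds for all $0<y<\pi$, so $f$ is Lipschitz with constant $3/(\Delta\sqrt b)$. The step function satisfies Lemma 1 with $L=2/\Delta$. In addition,

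$$
0\le\alpha-\beta\le(1-x)\theta\le\frac qp\cdot\frac\pi2\sqrt p .
$$

All other steps are unchanged. Theorem 1 thus holds with $\bar q=3.5q$ and $\varepsilon=O\big((s+1)p/(b\Delta^2\ell)\big)$.

## Supplementary Note B: Proof of Theorem 2

Normalize $\|O\|=1$. The choice of $\ell$ gives $\varepsilon\le1/(8mN)$. Since $(p-q)q\le1/64$, we also have $\bar q\le65q/64\le1/(8mN)$. Theorem 1 then gives $p'\le1/(2mN)$. One shot makes $mN(2\ell+1)$ calls, which yields the stated cost.

Let $p'_a$ be the rates of $\mathcal E'$. By Eq. (1),

$$
\mu:=\mathbb E[y]=\Big(\sum_a(p'_a)^m\Big)^N\ge(1-p')^{mN}\ge\frac12 .
$$

The ratio $o=\mathbb E[x]/\mu$ is the expectation of $O$ in a scheme where each $U$ is followed by Pauli noise of rate at most

$$
\Big(\frac{p'}{1-p'}\Big)^m\le(mN)^{-m}.
$$

By a union bound, $o$ differs from the noise-free value by at most $2N(mN)^{-m}$.

Because $|o|\le1$, clipping cannot increase the distance to $o$. Thus $|\bar y||\hat O-o|\le|\bar x-o\bar y|$ and $|\hat O-o|\le2$, which give

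$$
\mu|\hat O-o|\le|\bar x-o\bar y|+2|\bar y-\mu| .
$$

The variable $x-oy$ has mean zero and modulus at most $2$, and ${\rm Var}(y)\le1$. Each term on the right therefore has root mean square at most $2/\sqrt\nu$. Dividing by $\mu$ and adding the systematic error proves Eq. (3). ∎

## Supplementary Note C: Proof of Theorem 3

We record the queries in a purification of the random unitary. This is Zhandry's technique [20], and a related approach to noisy search appears in Ref. [21].

### C.1 Reduction to classical distributions

Let $d=s+1$ and $\omega=pd/s\le1/2$. The noise completely dephases the computational basis with probability $\omega$. For $U=\sum_xe^{i\vartheta_x}|x\rangle\langle x|$, a call therefore has the dilation

$$
|x\rangle\mapsto e^{i\vartheta_x}|x\rangle\otimes\big(\sqrt{1-\omega}\,|\bot\rangle+\sqrt\omega\,|x\rangle\big).
$$

Dilate all operations of the protocol, and keep the phases $\vartheta$ in a uniform superposition. The Fourier basis of the phase register is labelled by integer counters $(u_z)$, initially zero. Multiplication by $e^{i\vartheta_z}$ raises $u_z$ by one. Let $y_z$ count the call environments in the state $|z\rangle$. All these counters commute, and the protocol's own operations do not act on them.

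Just before a call, decompose the state according to the counters and the basis value of the queried register. These components remain orthogonal after the call. If the queried value is $z$, then $u_z$ increases by one, and $y_z$ increases by one with probability $\omega$. Otherwise neither changes.

Fix $\kappa>0$ and put $c=1-\omega+\omega e^{-\kappa}$. For any input, induction over the calls gives

$$
\mathbb E[y_z-\omega u_z]=0,\qquad
\mathbb E[(y_z-\omega u_z)^2]=\omega(1-\omega)\mathbb E[u_z],\qquad
\mathbb E[e^{-\kappa y_z}c^{-u_z}]=1 . \tag{S3}
$$

Moreover, $0\le y_z\le u_z$, and $\sum_zu_z=k$ at the end.

Let $\Xi_x$ be the final state on input $|x\rangle$, multiplied by $e^{-i\vartheta_x}$. This factor lowers $u_x$ by one and leaves the other counters unchanged. Let $\mathbb P_x$ be the distribution of all counters in $\Xi_x$, with expectation $\mathbb E_x$.

Let $\phi_x=(\langle x|\otimes I)\Xi_x$, where $\langle x|$ acts on the output. Then $F=\|d^{-1}\sum_x\phi_x\|^2$. Decomposing each inner product according to the counters gives

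$$
F\le\frac1{d^2}\sum_{x,x'}B_{xx'},\qquad
B_{xx'}=\sum_{u,y}\sqrt{\mathbb P_x(u,y)\,\mathbb P_{x'}(u,y)} . \tag{S4}
$$

For $x\ne x'$, set $\mu_{x'x}=\mathbb E_{x'}[u_x]$. These numbers satisfy $\sum_{x\ne x'}\mu_{x'x}\le k$ for each $x'$.

### C.2 The first bound

Fix $x\ne x'$ and write $\mu=\mu_{x'x}$. Define $g=(1+e^{-\kappa y_x}c^{-u_x})/2$. Under $\mathbb P_x$ the counter $u_x$ has been lowered by one, so Eq. (S3) gives

$$
\mathbb E_x[g]=\frac{1+c}2\le1-\frac{\omega\kappa}2+\frac{\omega\kappa^2}4 .
$$

Next, put $\tau=\omega\kappa+\ln c$, which satisfies $0\le\tau\le\omega\kappa^2/2$. Then

$$
\frac1g=1+\tanh\frac{\kappa(y_x-\omega u_x)+\tau u_x}2 .
$$

For real $a$ and $b\ge0$ we have $\tanh(a+b)\le a+a^2/2+b$, since the first two derivatives of $\tanh$ are bounded by one in modulus. Under $\mathbb P_{x'}$, Eq. (S3) applies to coordinate $x$ without a shift. Hence

$$
\mathbb E_{x'}[1/g]\le1+\frac38\,\omega\kappa^2\mu .
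$$

Choose $\kappa=2/(3\mu+2)$. The arithmetic–geometric mean inequality gives

$$
B_{xx'}\le\frac{\mathbb E_x[g]+\mathbb E_{x'}[1/g]}2\le1-\frac{\omega}{4(3\mu+2)} .
$$

There are $ds$ ordered pairs with $x\ne x'$, and their mean value of $\mu$ is at most $k/s$. By Eq. (S4) and convexity,

$$
1-F\ge\frac sd\cdot\frac{\omega}{4(3k/s+2)}=\frac{sp}{4(3k+2s)} .
$$

### C.3 The second bound

Let $A_z$ be the event $u_z=y_z=0$. Letting $\kappa\to\infty$ in Eq. (S3) gives $\mathbb E[\mathbf 1_{\{y_x=0\}}(1-\omega)^{-u_x}]=1$ before the shift. In particular, the event $u_x=1$, $y_x=0$ has probability at most $1-\omega$. After the shift, this reads $\mathbb P_x(A_x)\le1-\omega$.

For $x\ne x'$, Markov's inequality gives $\mathbb P_{x'}(A_x^c)\le\mu_{x'x}$. Cover the sum defining $B_{xx'}$ by the events $A_x\cap A_{x'}$, $A_x^c$ and $A_{x'}^c$. Applying the Cauchy–Schwarz inequality to each part yields

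$$
B_{xx'}\le1-\omega+\sqrt{\mu_{x'x}}+\sqrt{\mu_{xx'}} .
$$

Finally, Eq. (S4) and concavity of the square root give

$$
F\le\frac1d+\frac sd\Big(1-\omega+2\sqrt{k/s}\Big)\le1-p+2\sqrt{k/s}.\qquad∎
$$

## References

1. V. Giovannetti, S. Lloyd and L. Maccone, Quantum metrology, *Phys. Rev. Lett.* **96**, 010401 (2006).
2. S. Zhou, M. Zhang, J. Preskill and L. Jiang, Achieving the Heisenberg limit in quantum metrology using quantum error correction, *Nat. Commun.* **9**, 78 (2018).
3. K. Yamamoto, S. Endo, H. Hakoshima, Y. Matsuzaki and Y. Tokunaga, Error-mitigated quantum metrology via virtual purification, *Phys. Rev. Lett.* **129**, 250503 (2022).
4. H. Kwon et al., Virtual purification complements quantum error correction in quantum metrology, arXiv:2503.12614.
5. X. Lin and H. Yuan, Error-mitigated quantum metrology via enhanced virtual purification, arXiv:2506.07618.
6. Z. Liu, X. Zhang, Y.-Y. Fei and Z. Cai, Virtual channel purification, *PRX Quantum* **6**, 020325 (2025).
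7. X. Lin, L. Li and H. Yuan, Complementing quantum error correction in quantum metrology via swap test, arXiv:2605.23792.
8. G. Lee, C. T. Hann, S. Puri, S. M. Girvin and L. Jiang, Error suppression for arbitrary-size black box quantum operations, *Phys. Rev. Lett.* **131**, 190601 (2023).
9. R. Shen and S. Choi, Oracle distillation, arXiv:2609.31596.
10. J. Zhao et al., Distilling qubit unitary operations: a no-go theorem and minimal realization, arXiv:2604.01048.
11. R. Niwa et al., Scaling-optimal purification of noisy qubit unitary channels, arXiv:2606.12394.
12. R. Niwa, S. Yoshida and M. Murao, Asymptotically optimal purification of noisy unitary channels in any dimension, arXiv:2608.26061.
13. F. Girardi, F. A. Mele, H. Zhao, M. Fanizza and L. Lami, Random Stinespring superchannel: converting channel queries into dilation isometry queries, arXiv:2512.20599.
14. S. Yoshida, R. Niwa and M. Murao, Random dilation superchannel, arXiv:2512.21260.
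15. S. Lloyd, M. Mohseni and P. Rebentrost, Quantum principal component analysis, *Nat. Phys.* **10**, 631 (2014).
16. S. Kimmel, C. Y.-Y. Lin, G. H. Low, M. Ozols and T. J. Yoder, Hamiltonian simulation with optimal sample complexity, *npj Quantum Inf.* **3**, 13 (2017).
17. D. W. Berry, A. M. Childs, R. Cleve, R. Kothari and R. D. Somma, Exponential improvement in precision for simulating sparse Hamiltonians, *Proc. STOC* (2014).
18. A. Gilyén, Y. Su, G. H. Low and N. Wiebe, Quantum singular value transformation and beyond, *Proc. STOC* (2019).
19. R. Demkowicz-Dobrzański and L. Maccone, Using entanglement against noise in quantum metrology, *Phys. Rev. Lett.* **113**, 250801 (2014).
20. M. Zhandry, How to record quantum queries, and applications to quantum indifferentiability, *Proc. CRYPTO* (2019).
21. A. Rosmanis, Quantum search with noisy oracle, arXiv:2309.14944.
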